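\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rate}{\operatorname{rate}}

\begin{document}
\title{Sharp conditions for exponential convergence\\ of mixed-type Kimura diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We consider diffusions on a compact manifold with corners whose generator degenerates linearly or quadratically at each boundary hypersurface. In every dimension, and for every arrangement of tangent, transverse and neutral hypersurfaces, the transition probabilities converge exponentially in Wasserstein distance if and only if no hypersurface is neutral. In dimension two we give a necessary and sufficient condition without any sign assumption, and show that convergence faster than every power of $t$ is exponential. This dichotomy fails in dimension three. We also find the optimal rate for a class that contains the operator arising for topological insulators.
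\\
\noindent\textbf{Key Words:} Kimura Operators; Manifolds with Corners; Invariant Measures; Wasserstein Distance; Lyapunov Functions.\\
\noindent\textbf{MSC}: 35K65, 60J60, 47D07, 37A25.
\end{abstract}

\section{Introduction}
The generator of a mixed-type Kimura diffusion degenerates linearly on one part of the boundary and quadratically on the rest. We ask when the transition probabilities of such a diffusion converge exponentially fast, and at which rate.

Let $P$ be a compact connected manifold with corners of dimension $n$. Its boundary hypersurfaces $H_j$ are connected and embedded, with smooth defining functions $0\le\rho_j\le1$. Each point of $P$ is assumed to be the origin of coordinates $(x,y,z)\in\R_+^k\times\R_+^l\times\R^{n-k-l}$ in which
\begin{equation}\label{form}
L=\sum_i\big(a_ix_i\partial_{x_i}^2+b_i\partial_{x_i}\big)+\sum_{\alpha,\beta}c_{\alpha\beta}D_\alpha D_\beta+\sum_\alpha e_\alpha D_\alpha,
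\qquad D_\alpha\in\{x_i\partial_{x_i},\,y_j\partial_{y_j},\,\partial_{z_m}\}.
\end{equation}
The coefficients are smooth, $a_i>0$, $b_i\ge0$ on $\{x_i=0\}$, and the block of $(c_{\alpha\beta})$ belonging to $(y,z)$ is positive definite. The hypersurfaces $x_i=0$ are of \emph{Kimura} type and the hypersurfaces $y_j=0$ are \emph{quadratic}. This is the $n$-dimensional form of the operators of \cite{BCW,Chen}. We write $X_t$ for the diffusion, $\Q_t=e^{tL}$ for its semigroup and $q_t(p,\cdot)$ for its transition probabilities. The $1$-Wasserstein distance for a smooth Riemannian metric on $P$ is denoted by $W$.

Let $J$ index the quadratic hypersurfaces. For $j\in J$ put $u_j=-\log\rho_j$ and $\ell_j=-Lu_j$. The function $\ell_j$ is smooth on $P$. A \emph{face} is $P$ or a component of an intersection of boundary hypersurfaces. For a face $F$, let $F^\circ$ be its relative interior, and set
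\[
J_F=\{j\in J:F\subset H_j\},\qquad \widehat F=F\setminus\bigcup_{j\in J\setminus J_F}H_j .
\]
The face $F$ is \emph{invariant} if $L\rho_i=0$ on $F$ for every Kimura hypersurface $H_i\supset F$. Then $L$ restricts to an operator $L_F$ of the form \eqref{form} on $F$.

\begin{definition}
A quadratic hypersurface $H_j$ is tangent, transverse or neutral if $\rho_j$ can be chosen so that, on all of $H_j$, $\ell_j<0$, $\ell_j>0$ or $\ell_j=0$, respectively. We then fix such a $\rho_j$. A face is terminal if it is minimal among the invariant faces contained in no transverse quadratic hypersurface.
\end{definition}

\begin{assumption}\label{A:sign}
Each quadratic hypersurface is of one of these three kinds.
\end{assumption}

This is the standing assumption of Bal, Chen and Wang \cite{BCW}, except that we require nothing of the Kimura hypersurfaces. Their two-dimensional result \cite[Theorem 5.2]{BCW} gives exponential convergence in $W$ under two further hypotheses. There must be exactly one tangent edge, with transverse endpoints, and $P$ must carry an auxiliary function without critical points \cite[Assumption 5.2]{BCW}.

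We remove both hypotheses and the restriction on the dimension. Under Assumption \ref{A:sign}, \emph{exponential convergence holds if and only if no hypersurface is neutral} (Theorem \ref{T:sign}). In that case there are $c,C,\theta>0$ such that
\begin{equation}\label{main}
W\big(q_t(p,\cdot),\pi_p\big)\le C\rho(p)^{-\theta}e^{-ct},\qquad \pi_p=\sum_Fh_F(p)\mu_F ,
\end{equation}
whenever $\rho(p)>0$. Here $F$ runs over the terminal faces, $\mu_F$ is an ergodic measure with support $F$, and $\rho$ is the product of the defining functions of the transverse quadratic hypersurfaces. A single neutral hypersurface limits the rate to $t^{-1/2}$ in time average.

\medskip
We then drop Assumption \ref{A:sign}. By Theorem \ref{T:inv}, an ergodic probability measure is determined by its support, which is an invariant face $F$. We call such a face \emph{ergodic} and write $\mu_F$ for the measure. The \emph{exponents} of an invariant probability measure $\nu$ are the numbers $\lambda_j(\nu)=\nu(\ell_j)$, $j\in J$. They do not depend on the defining functions.

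\begin{definition}
An invariant face $F$ is persistent if there are weights $w_j\ge0$ with $\sum_{j\in J\setminus J_F}w_j\lambda_j(\mu_E)>0$ for all ergodic faces $E\subsetneq F$. Such a face is ergodic (Lemma \ref{L:pers}). It is a sink if, in addition, $\lambda_j(\mu_F)<0$ for all $j\in J_F$.
\end{definition}

\begin{assumption}\label{A:H}
There are weights $w_j\ge0$ with $\sum_{j\in J}w_j\lambda_j(\mu_E)>0$ for every ergodic face $E$ that is not a sink.
\end{assumption}

This finite system of linear inequalities implies \eqref{main} in every dimension (Theorem \ref{T:exp}). In this generality $F$ runs over the sinks, and
\[
\rho=\prod_{j\in J_+}\rho_j,\qquad J_+=\{j\in J:\lambda_j(\mu_E)>0\text{ for some ergodic }E\}.
\]
For $n=2$ the condition is also necessary. If it fails, there is no interior starting point from which the law converges faster than every power of $t$ (Theorem \ref{T:2d}). This decides exponential convergence for every two-dimensional operator \eqref{form}. For $n=3$ the condition is no longer necessary, and the convergence can be superpolynomial without being exponential (Proposition \ref{P:3d}).

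When $\widehat F=F$ for every sink, Theorem \ref{T:rate} gives the optimal rate. It is the smaller of the spectral gap on the sinks and the decay rate of the mean distance to them. The exponent obtained in \cite{BCW} is at most half of the latter. For the operator that describes edge transport between topological insulators \cite{Bal}, the exact rate is the ground state energy of an explicit Sturm--Liouville problem (Theorem \ref{T:TI}).

Two questions are left open. We do not decide whether $q_t(p,\cdot)$ always converges when neutral hypersurfaces are present. We also have no necessary and sufficient condition for $n\ge3$ without Assumption \ref{A:sign}.

\medskip
The two pure types have been studied separately. When $J=\emptyset$, exponential convergence and the notion of a terminal face are due to Epstein and Mazzeo \cite{EM}. Purely quadratic degeneracies belong to the theory of stochastic persistence and extinction \cite{Ben,FS,HN}. Assumption \ref{A:H} adapts the conditions of Hening and Nguyen \cite{HN}, which go back to Hofbauer \cite{Hof}. That theory gives exponential ergodicity when the limit lives in the interior. When the boundary attracts, it gives pathwise extinction rates and convergence of occupation measures. Bena\"im, Hahn and Tough \cite{BHT} recently proved convergence in law to mixtures of boundary measures, in an abstract setting and without a rate. Bakhtin, Raqu\'epas and Young \cite{BRY} classify the limits of empirical measures on a square under hyperbolicity assumptions. The cycles of Section \ref{S:2d} are their stochastic cycles. Time averages at a vanishing exponent are treated in \cite{NS}.

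Several of our tools are classical in spirit. Lyapunov functions of the form (power)$\times$(corrector) follow Khasminskii \cite{Kh}. The renewal argument in Section \ref{S:2d} is modeled on Kendall's theorem \cite[Chapter 15]{MT}, and the use of large powers in the Appendix follows Lamperti \cite{Lam}.

\medskip
Section \ref{S:semi} constructs the semigroup, and Section \ref{S:inv} lists its invariant measures. Section \ref{S:exp} contains the convergence results in arbitrary dimension, and Section \ref{S:2d} the two-dimensional criterion. The examples are in Section \ref{S:ex}. One technical lemma is proved in the Appendix.

\section{The $C^0$ Semigroup}\label{S:semi}
The positive constants $c,C$ may change from line to line. Put $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)$ and $\Gamma(f)=\Gamma(f,f)$, so that $L\phi(f)=\phi'(f)Lf+\phi''(f)\Gamma(f)$. Using a finite atlas, let $|f|_2$ be the pointwise sum of the absolute values of
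\[
f,\qquad \partial_{x_i}f,\qquad x_i\partial_{x_i}^2f,\qquad D_\alpha f,\qquad D_\alpha D_\beta f .
\]
The form \eqref{form} is preserved by changes of coordinates, and it gives
\begin{equation}\label{gamma}
|\Gamma(\rho_j,f)|\le C\rho_j|f|_2,\qquad |\Gamma(\rho_i,\rho_j)|\le C\rho_i\rho_j\quad(i\ne j),\qquad |D_\alpha f|^2\le C\,\Gamma(f).
\end{equation}
Near a Kimura hypersurface $H_i$ we have $\Gamma(\rho_i)\asymp\rho_i$. For $j\in J$, the function $\Gamma(u_j)$ is smooth on $P$ and positive on $H_j$.

A face $F$ has a product neighborhood $F\times[0,\eps)^m$. Its projection $r$ onto $F$ can be taken to preserve $\rho_k$ near $H_k$ for each $H_k\not\supset F$. To build it, flow successively along vector fields $Z_i$, one for each $H_i\supset F$, with $Z_i\rho_k=\delta_{ik}$ near each $H_k$. If $F$ is invariant, writing \eqref{form} in product coordinates gives
\begin{equation}\label{freeze}
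|L(v\circ r)-(L_Fv)\circ r|\le C\dist(\cdot,F)\,|v|_2\circ r .
\end{equation}
Only the derivatives of $v$ are needed on the right.

We use two known results on operators without quadratic hypersurfaces.
\begin{itemize}
\item[(A)] \cite[Chapters 10--12]{EM} Such an operator generates a diffusion on $P$, and its Cauchy problem with smooth data has a smooth solution on $[0,\infty)\times P$.
\item[(B)] \cite[Theorem 1.1]{Pop} Let $u$ be a smooth solution of $\partial_tu=Lu$ on $[\frac14,1]\times B$, where $B$ is a ball relative to $\R_+^k\times\R^{n-k}$. Each derivative of $u$ is bounded by $C\sup|u|$ for $t\in[\frac12,1]$ on a smaller concentric ball. The constant depends only on the radii, the ellipticity constant, and bounds on finitely many derivatives of the coefficients.
\end{itemize}
We apply (B) only when the $a_i$ and the $z$-block of $(c_{\alpha\beta})$ are uniformly positive and the other $c_{\alpha\beta}$ are small.

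\begin{theorem}\label{T:semi}
The martingale problem for $L$ on $C^\infty(P)$ is well posed and defines a Feller diffusion. It neither enters nor leaves a quadratic hypersurface, and it does not leave an invariant face. For $f\in C^0(P)$, the function $\Q_tf$ is smooth on $(0,\infty)\times\widehat P$, and
\begin{equation}\label{smooth}
|\Q_tf|_2(p)\le\frac{C}{\min(t,1)}\sup\Big\{|\Q_sf(p')|:\ \tfrac t4\le s\le t,\ \ \rho_j(p')\ge\tfrac12\rho_j(p)\text{ for }j\in J\Big\}.
\end{equation}
In particular, $p\mapsto q_1(p,\cdot)$ is continuous in total variation on $\widehat F$ for every invariant face $F$.
\end{theorem}
\begin{proof}
By a partition of unity, construct an operator $L'$ for which all hypersurfaces are of Kimura type. Then (A) applies to $L^\eps=L+\eps L'$. The coefficients are uniformly bounded, so the laws of these diffusions are tight. Their limit points solve the martingale problem for $L$.

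For any solution and any $j\in J$, the process $\rho_j(X_t)$ solves a linear stochastic equation with bounded coefficients. It therefore stays positive or stays zero. For an invariant face $F$, let $d_F$ be smooth, positive off $F$, and equal to $\sum_{H_i\supset F}\rho_i$ near $F$. Then $|Ld_F|\le Cd_F$, and Gronwall's lemma shows that $X$ cannot leave $F$. After replacing $P$ by a face, it suffices to prove uniqueness for starting points in $\widehat P$.

Fix $p\in\widehat P$ and $0<t\le t_0$, where $t_0$ is small and independent of $p$. Rescale the coordinates as follows. If $x_i(p)\le t$, put $x_i=t\xi_i$. Otherwise put $x_i=x_i(p)+\sqrt{tx_i(p)}\,\zeta_i$. Dilate $\log y$ and $z$ about $p$ by the factor $t^{-1/2}$. On the ball of radius $\frac12$ about $p$, the operator $tL$ is of Kimura type in $\xi$ and uniformly elliptic in the other variables. Its coefficients and their derivatives are bounded independently of $p$ and $t$. The coefficients $c_{\alpha\beta}$ that involve $\xi$ are $O(\sqrt t)$. So (B) applies to $tL^\eps$ for all sufficiently small $\eps$, with a constant independent of $p$ and $t$.

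For smooth $f$, the functions $u^\eps=e^{tL^\eps}f$ satisfy $|u^\eps|\le\|f\|_\infty$ and $|u^\eps-f|\le Ct$. By (B), a subsequence converges in $C^\infty_{\rm loc}((0,\infty)\times\widehat P)$ to a bounded solution $u$ of $\partial_tu=Lu$ with initial value $f$. It\^o's formula gives $\E_pf(X_t)=u(t,p)$ for every solution of the martingale problem. Uniqueness and the strong Markov property follow \cite[Theorem 4.4.2]{EK}. Tightness and uniqueness make $p\mapsto\Prob_p$ weakly continuous.

Undoing the scaling in (B) gives \eqref{smooth} for $t\le t_0$, and a shift in time gives it for $t>t_0$. Uniform approximation extends the result to continuous $f$.
\end{proof}

Components of intersections of invariant faces are invariant. So each point $p$ lies in a smallest invariant face $F(p)$.

\begin{lemma}\label{L:acc}
Let $B$ be a compact set on which $F(\cdot)\equiv F$, and let $O$ be a nonempty relatively open subset of $F$. Then $\inf_{p\in B}q_t(p,O)>0$ for all large $t$.
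\end{lemma}
\begin{proof}
Fix $p\in B$, and let $N$ be the complement of the union of the faces that do not contain $p$. Let $\mathcal C$ be the set of points of $N$ all of whose neighborhoods are hit before leaving $N$ with positive $\Prob_p$-probability. The probability of hitting an open set before leaving $N$ is lower semicontinuous in the starting point. By the strong Markov property, the process started in $\mathcal C$ therefore stays in $\mathcal C$ until it leaves $N$.

Choose a face $E$ of maximal dimension with $E^\circ\cap\mathcal C\ne\emptyset$. Then $p\in E$ and $E^\circ\subset N$. By maximality, all points of $\mathcal C$ near $E^\circ$ lie in $E$. Hence the process started in $E^\circ\cap\mathcal C$ remains in $E^\circ$ until it reaches the boundary of $E$. Until then it is an elliptic diffusion on $E^\circ$, so the support theorem gives $E^\circ\subset\mathcal C$. From any point of $E^\circ$ we now have $\rho_i(X_t)=0$ for a positive time whenever $H_i\supset E$. This forces $L\rho_i=0$ on $E$. Thus $E$ is invariant, and $E=F$ because $\mathcal C\subset F$.

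So a small ball $O'\Subset O\cap F^\circ$ is hit with positive probability from each point of $B$. By lower semicontinuity and compactness, it is hit before a fixed time with probability bounded below on $B$. The elliptic diffusion on $F^\circ$ then stays in $O$ for any prescribed time with positive probability.
\end{proof}

\section{Invariant Measures}\label{S:inv}
\subsection{Ergodic faces}
Let $\nu$ be an invariant probability measure. Let $G$ be $C^2$ outside a $\nu$-null union of quadratic hypersurfaces, with $LG$ and $\Gamma(G)$ bounded. Then
\begin{equation}\label{mean0}
\nu(LG)=0 .
\end{equation}
Indeed, for the stationary process, both $G(X_t)-G(X_0)$ and its martingale part are $o(t)$ in probability. So the bounded variable $t^{-1}\int_0^tLG(X_s)\,ds$, whose mean is $\nu(LG)$, tends to $0$ in probability.

\begin{theorem}\label{T:inv}
The support of an ergodic probability measure is an invariant face $F$, and $F$ determines the measure $\mu_F$. One has $\mu_F(\widehat F)=1$ and $\lambda_j(\mu_F)=0$ for $j\notin J_F$. No invariant face $E\subsetneq F$ meets $\widehat F$. The invariant probability measures are the convex combinations of the finitely many $\mu_F$.
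\end{theorem}
\begin{proof}
An ergodic measure $\mu$ gives mass $0$ or $1$ to each invariant face. Let $F$ be a minimal one of mass $1$. Its proper invariant subfaces are null, so $\mu(\widehat F)=1$ and $F(p)=F$ almost everywhere. By Lemma \ref{L:acc}, $\supp\mu=F$.

A second ergodic measure $\mu'$ with this support would be singular to $\mu$, say $\mu(A)=1$ and $\mu'(A)=0$. The function $q_1(\cdot,A)$ is continuous on $\widehat F$, yet it would equal $1$ on one dense set and $0$ on another.

If an invariant face $E\subsetneq F$ met $\widehat F$, then $q_1(\cdot,E)$ would be positive on an open subset of $\widehat F$. This would give $\mu(E)>0$. The remaining claims follow from \eqref{mean0} with $G=u_j$ and from the ergodic decomposition.
\end{proof}

The inequalities that define persistence and Assumption \ref{A:H} are strict and homogeneous, and $\lambda_j\le0$ for $j\notin J_+$. From now on we therefore take $w_j\ge1$ for $j\in J_+$ and $w_j=0$ otherwise.

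\begin{lemma}\label{L:cor}
Let $K\subset P$ be compact and $g\in C^0(K)$. Suppose that $\nu(g)>0$ for every invariant probability measure $\nu$ carried by $K$. Then $g+L\psi>0$ on $K$ for some $\psi\in C^\infty(P)$.
\end{lemma}
\begin{proof}
Otherwise the affine space $g+LC^\infty(P)$ misses the open cone of positive functions in $C^0(K)$. The Hahn--Banach theorem gives a probability measure $\nu$ on $K$ with $\nu(g)\le0$ and $\nu(L\psi)=0$ for all smooth $\psi$. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, the last condition makes $\nu$ invariant. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:pers}
Let $F$ be persistent and put $\rho_F=\prod_{j\in J_+\setminus J_F}\rho_j$. Then $F$ is ergodic, and each invariant face $E\subsetneq F$ lies in some $H_j$ with $j\in J_+\setminus J_F$. In particular $\widehat F=F\cap\{\rho_F>0\}$. For some $\theta>0$,
\begin{equation}\label{harris}
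\|q_t(p,\cdot)-\mu_F\|_{TV}\le C\rho_F(p)^{-\theta}e^{-ct},\qquad p\in\widehat F .
\end{equation}
\end{lemma}
\begin{proof}
Let $E\subset F$ be invariant and $p\in E^\circ$. For $j\notin J_E$ we have $\int_0^t\Q_s\ell_j(p)\,ds\le u_j(p)$. So a limit point $\nu$ of $t^{-1}\int_0^tq_s(p,\cdot)\,ds$ is an invariant measure on $E$ with $\lambda_j(\nu)\le0$ for all $j\notin J_E$. If $E=F$, persistence shows that $\nu$ is not a mixture of the measures of proper subfaces, so $F$ is ergodic. If $E\ne F$, persistence gives $j\notin J_F$ with $\lambda_j(\nu)>0$, and then $j\in J_E\cap J_+$. Applying this to the components of $F\cap H_j$, $j\in J\setminus J_F$, gives the description of $\widehat F$.

By Lemma \ref{L:cor} there is a function $\xi=\psi-\sum_{j\notin J_F}w_ju_j$, with $\psi$ smooth, such that $L\xi\ge c$ near $F\setminus\widehat F$. Since $\Gamma(\xi)$ is bounded, $V_F=e^{-\eps\xi}$ satisfies $L_FV_F\le-cV_F+C$ on $\widehat F$ for small $\eps$.

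A sublevel set $B$ of $V_F$ is compact in $\widehat F$, and $F(\cdot)\equiv F$ on it. Apply Lemma \ref{L:acc} with a ball on which $q_1(p,\cdot)$ varies by at most $1$ in total variation. For large $t$ we get
\[
\sup_{p,p'\in B}\|q_t(p,\cdot)-q_t(p',\cdot)\|_{TV}<2 .
\]
Harris's theorem \cite[Theorem 1.5]{HMS} states that this property and the drift inequality imply $\|q_t(p,\cdot)-\mu_F\|_{TV}\le C(1+V_F(p))e^{-ct}$.
\end{proof}

\subsection{Tangent, transverse and neutral hypersurfaces}
\begin{lemma}\label{L:gap}
If a quadratic hypersurface $H_j$ is tangent or neutral, there is $\delta_0>0$ such that no invariant probability measure charges $\{0<\rho_j<\delta_0\}$.
\end{lemma}
\begin{proof}
Let $G_\delta=\int_0^{u_j}(\delta-e^{-s})_+^2\,ds$. Then
\begin{equation}\label{Gdelta}
LG_\delta=2\rho_j(\delta-\rho_j)_+\Gamma(u_j)-(\delta-\rho_j)_+^2\ell_j,\qquad \Gamma(G_\delta)=(\delta-\rho_j)_+^4\Gamma(u_j).
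\end{equation}
Since $\ell_j\le C\rho_j$, there is $\delta_0$ such that $LG_\delta>0$ on $\{0<\rho_j<\delta\}$ for all $\delta\le\delta_0$. The restriction of an invariant measure to $P\setminus H_j$ is invariant. Apply \eqref{mean0} to it.
\end{proof}

\begin{proposition}\label{P:sign}
Suppose that every quadratic hypersurface is tangent or transverse. Then Assumption \ref{A:H} holds, the sinks are the terminal faces, and $J_+$ indexes the transverse hypersurfaces.
\end{proposition}
\begin{proof}
The exponent $\lambda_j(\mu_E)$ vanishes if $E\not\subset H_j$. Otherwise it is positive for transverse $H_j$ and negative for tangent $H_j$. This identifies $J_+$. Take $w_j=1$ for $j\in J_+$. Every proper invariant subface of a terminal face $F$ lies in a transverse hypersurface, so $F$ is persistent and is a sink.

Conversely, let $F$ be ergodic and contained in no transverse hypersurface. Every sink is of this kind. By Theorem \ref{T:inv}, an invariant face $E\subsetneq F$ lies in some $H_j$ with $j\in J\setminus J_F$. The measure $\mu_F$ charges every set $\{0<\rho_j<\delta\}$, so $H_j$ is transverse by Lemma \ref{L:gap}. Hence $F$ is terminal. All other ergodic faces lie in a transverse hypersurface, which gives Assumption \ref{A:H}.
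\end{proof}

\section{Exponential convergence to invariant measures}\label{S:exp}
\subsection{Lyapunov function}
Distinct sinks may intersect. We first construct subharmonic cutoff functions that separate them.

\begin{lemma}\label{L:cut}
For each sink $F$ there are an open set $\Omega_F\subset\widehat P$ inside the product neighborhood of $F$, a $C^2$ function $\chi_F:\widehat P\to[0,1]$ and a function $\vartheta_F\ge0$, with the following properties. The sets $\Omega_F$ are pairwise disjoint, and $\chi_F,\vartheta_F$ vanish outside $\Omega_F$. On $\Omega_F$,
\begin{gather}
L\chi_F\ge c\vartheta_F,\qquad |\Gamma(\chi_F,g)|\le C\vartheta_F|g|_2,\qquad |\Gamma(\chi_F,u_j)|\le C\vartheta_F,\label{cut1}\\
\dist(\cdot,F)+\vartheta_F+|L\chi_F|+\Gamma(\chi_F)\le C(1-\chi_F).\label{cut2}
\end{gather}
Near each point of $\widehat F$ one has $\chi_F>0$ and $\vartheta_F\ge c(1-\chi_F)$. Moreover, if there is a sink $F\ne P$, then $P$ is not ergodic.
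\end{lemma}
\begin{proof}
Take the weights $w_i$ from the persistence of $F$. For $j\in J_F$ put $g_j=-\ell_j+\sum_{i\notin J_F}w_i\ell_i$. Then $\mu_F(g_j)=-\lambda_j(\mu_F)>0$. After multiplying the weights by a large constant, we also have $\mu_E(g_j)>0$ for all ergodic $E\subsetneq F$. By Lemma \ref{L:cor} there are smooth $\psi_j$ such that
\[
\xi_j=-u_j+\sum_{i\notin J_F}w_iu_i-\psi_j
\]
satisfies $L\xi_j\le-c$ in a small neighborhood $N$ of $F$. For small $\theta\in(0,1)$, define on $N\cap\widehat P$
\[
Y_0=\sum_{H_i\supset F,\ i\notin J}\rho_i,\qquad Y_1=\sum_{j\in J_F}e^{\theta\xi_j},\qquad Y=Y_0+Y_1,\qquad \Omega_F=\{Y<\delta\}.
\]
Then $LY_1\le-cY_1$, and $\rho_j\le CY_1^{1/\theta}$ for $j\in J_F$. Thus $\dist(\cdot,F)\le CY$, and $\overline{\Omega_F}\subset N$ for small $\delta$.

Since $F$ is invariant, $|LY_0|\le C(Y_0+Y_1^{1/\theta})$. By \eqref{gamma},
\[
\Gamma(Y)\ge\Gamma(Y_0)+2\Gamma(Y_0,Y_1)\ge cY_0-CY_0Y .
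\]
For small $\delta$ we therefore have, on $\Omega_F$ and with constants independent of $\delta$,
\begin{gather*}
LY\le CY_0-cY_1,\qquad \Gamma(Y)\ge cY_0,\\
|LY|+\Gamma(Y)+|\Gamma(Y,u_j)|\le CY,\qquad |\Gamma(Y,g)|\le CY|g|_2 .
\end{gather*}
Put $\chi_F=(1-Y/\delta)_+^3$ and $\vartheta_F=Y(1-Y/\delta)_+^2$, extended by zero. If $\delta$ is small, then
\[
L\chi_F\ge\frac3\delta\Big(1-\frac Y\delta\Big)_+^2\Big(\frac2\delta\Gamma(Y)-LY\Big)\ge c\vartheta_F .
\]
The other bounds follow because $1-\chi_F\asymp Y$ on $\Omega_F$ and $Y\to0$ at each point of $\widehat F$.

For disjointness we need only consider sinks $F\ne F'$ that intersect. Neither contains the other, since all exponents of a sink are nonpositive and sinks are persistent. Apply Lemma \ref{L:pers} to a component of $F\cap F'$, first inside $F'$ and then inside $F$. We obtain $j\in J_F\setminus J_{F'}$ and $j'\in J_{F'}\setminus J_F$, both in $J_+$. On $\Omega_F$ we have $\rho_j/\rho_{j'}\le C\delta^{1/\theta}$. On $\Omega_{F'}$ the reciprocal obeys such a bound. So the two sets are disjoint for small $\delta$.

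If $F\ne P$, then $L\chi_F\ge0$ is positive on a nonempty open set. By \eqref{mean0}, no ergodic measure has support $P$.
\end{proof}

Put $\Phi=1-\sum_F\chi_F$, where the sum is over the sinks.

\begin{theorem}\label{T:lyap}
Under Assumption \ref{A:H} there are $\eps,\theta>0$ and $V\in C^2(\widehat P)$ such that
\[
c\,\Phi\rho^{-\eps}\le V\le C\rho^{-\theta},\qquad LV\le-cV .
\]
Consequently $\Q_tV\le e^{-ct}V$.
\end{theorem}
\begin{proof}
Choose a continuous function $\beta\ge0$ supported in small neighborhoods of one point of $\widehat F$ for each sink $F$, with every $\mu_F(\beta)$ large. Then $\beta\Phi\le C\sum_F\vartheta_F$. With the weights of Assumption \ref{A:H}, the function $\beta+\sum w_j\ell_j$ has positive mean for every ergodic measure. Lemma \ref{L:cor} gives $\xi=\psi-\sum w_ju_j$ with $L\xi+\beta\ge c$ on $\widehat P$.

Let $V=\Phi e^{-\eps\xi}$. By \eqref{cut1},
\begin{align*}
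e^{\eps\xi}LV&=L\Phi-2\eps\Gamma(\Phi,\xi)-\eps\Phi L\xi+\eps^2\Phi\Gamma(\xi)\\
&\le-(c-C\eps)\sum_F\vartheta_F-\eps(c-C\eps)\Phi .
\end{align*}
For small $\eps$ this gives $LV\le-cV$. Hence $e^{ct}V(X_t)$ is a nonnegative supermartingale.
\end{proof}

\subsection{Convergence in Wasserstein distance}
\begin{theorem}\label{T:exp}
Under Assumption \ref{A:H}, the estimate \eqref{main} holds for all $t\ge0$ and all $p$ with $\rho(p)>0$, the sum being over the sinks. The functions $h_F$ are continuous and nonnegative on $\{\rho>0\}$, are positive on $P^\circ$, and add up to $1$.
\end{theorem}
\begin{proof}
We first work on $\widehat P$. Since $L\chi_F\ge0$, the functions $\Q_t\chi_F$ increase to a limit $h_F$. It is positive on $P^\circ$ by Lemma \ref{L:acc}. Theorem \ref{T:lyap} gives
\begin{equation}\label{weights}
\sum_Fh_F=1,\qquad 0\le h_F-\Q_t\chi_F\le\Q_t\Phi\le C\rho^{-\theta}e^{-ct}.
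\end{equation}

Let $f$ be $1$-Lipschitz. After subtracting a constant, $|f|\le C$. For a sink $F$ put $v_s=v_s^F=e^{sL_F}f-\mu_F(f)$. Interpolate between \eqref{harris} and the bound $|v_s|\le C$, and then apply \eqref{smooth} on $F$. With $\eps$ as in Theorem \ref{T:lyap}, we obtain
\[
|v_s|\le C\rho_F^{-\eps}e^{-cs},\qquad |v_s|_2\le\frac{C}{\min(s,1)}\rho_F^{-\eps}e^{-cs}.
\]

Extend functions from $\widehat F$ to $\widehat P$ by $\mathcal E_Fv=\chi_F\cdot(v\circ r)$. The error $Rv=L\mathcal E_Fv-\mathcal E_FL_Fv$ equals
\[
\chi_F\big(L(v\circ r)-(L_Fv)\circ r\big)+2\Gamma(\chi_F,v\circ r)+(v\circ r)L\chi_F .
\]
It vanishes outside $\Omega_F$. On $\Omega_F$ it is bounded by $C\Phi\,|v|_2\circ r$, by \eqref{freeze}, \eqref{cut1} and \eqref{cut2}. Since $\rho_F\circ r\ge c\rho$, it follows that
\[
|Rv_s|\le\frac{Ce^{-cs}}{\min(s,1)}\,V .
\]
For $0<\eta\le1$, It\^o's formula gives
\begin{equation}\label{duhamel}
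\Q_t\mathcal E_Fv_\eta=\mathcal E_Fv_{t+\eta}+\int_0^t\Q_{t-s}Rv_{s+\eta}\,ds .
\end{equation}
By Theorem \ref{T:lyap}, the right side is bounded by $C\rho^{-\theta}e^{-ct}(1+t+\log(1/\eta))$.

The coefficients are bounded, so $\E_p\dist(X_\eta,p)^2\le C\eta$. Hence $|e^{\eta L_F}f-f|\le C\sqrt\eta$ on $F$. Together with \eqref{cut2}, this gives
\begin{equation}\label{split}
\Big|f-\sum_F\big(\mu_F(f)\chi_F+\mathcal E_Fv^F_\eta\big)\Big|\le C\Phi+C\sqrt\eta .
\end{equation}
Apply $\Q_t$, use \eqref{weights}, and take $\eta=e^{-t}$. We get $|\Q_tf(p)-\pi_p(f)|\le C\rho(p)^{-\theta}e^{-ct}$, uniformly in $f$. This is \eqref{main} on $\widehat P$.

By the Feller property, the resulting bound on $W(q_t(p,\cdot),q_{t'}(p,\cdot))$ extends to all $p$ with $\rho(p)>0$. So $q_t(p,\cdot)$ converges locally uniformly there. The limit is continuous in $p$ and lies in the simplex spanned by the linearly independent measures $\mu_F$.
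\end{proof}

\subsection{The optimal rate}
In this subsection Assumption \ref{A:H} holds and $\widehat F=F$ for every sink. The sinks are then disjoint, by the argument in Lemma \ref{L:cut}. Let $d$ be the distance to their union.

By \eqref{smooth}, $e^{tL_F}$ is compact on $C^0(F)$ for $t>0$, and its eigenfunctions are smooth. Let $\gamma\in(0,\infty]$ be the least value of $-\operatorname{Re}\lambda$ over the nonzero eigenvalues $\lambda$ of the operators $L_F$, where $F$ is a sink. For $p\in\widehat P$ put
\[
\kappa(p)=\liminf_{t\to\infty}\frac{-\log\Q_td(p)}t,\qquad \rate(p)=\liminf_{t\to\infty}\frac{-\log W(q_t(p,\cdot),\pi_p)}t .
\]
A Lyapunov function $V\ge cd$ with $LV\le\lambda_0V$ gives $\kappa\ge-\lambda_0$. The exponent in \cite[Theorem 5.2]{BCW} is at most $-\lambda_0/2$.

\begin{theorem}\label{T:rate}
For $p\in\widehat P$ one has $\min(\kappa(p),\gamma)\le\rate(p)\le\kappa(p)$. Moreover,
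\[
\inf_{\widehat P}\rate=\min\Big(\inf_{\widehat P}\kappa,\ \gamma\Big).
\]
\end{theorem}
\begin{proof}
Testing against $d$ gives $\rate\le\kappa$. For the lower bound, repeat the previous proof with ordinary smooth cutoffs $\chi_F$ that equal $1$ near $F$ and have disjoint supports. Now $|L\chi_F|\le Cd$ and $|Rv|\le Cd\sup|v|_2$, and \eqref{split} holds with $d$ in place of $\Phi$.

Let $0<a<\min(\kappa(p),\gamma)$. Then $\Q_td(p)\le Ce^{-at}$, and so
\[
|h_F(p)-\Q_t\chi_F(p)|\le C\int_t^\infty\Q_sd(p)\,ds\le Ce^{-at}.
\]
The growth bound of a compact semigroup equals its spectral bound. With \eqref{smooth}, this gives $\sup|v_s|_2\le Ce^{-as}/\min(s,1)$. Taking $\eta=e^{-2at}$ in \eqref{duhamel}, we get $W(q_t(p,\cdot),\pi_p)\le C(1+t)e^{-at}$.

It remains to exclude the possibility that $\gamma<\infty$ and $\rate(p)>\gamma$ for all $p$. Let $L_F\varphi=\lambda\varphi$ with $\varphi\ne0$ and $\operatorname{Re}\lambda=-\gamma$, and put $g=\mathcal E_F\varphi$. Then $\pi_p(g)=0$, $|Lg-\lambda g|\le Cd$, and
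\[
e^{-\lambda t}\Q_tg=g+\int_0^te^{-\lambda s}\Q_s(Lg-\lambda g)\,ds .
\]
The left side would tend to $0$ on $\widehat P$. Hence $|g|\le CV_0$, where $V_0=\int_0^\infty e^{\gamma s}\Q_sd\,ds$ is finite because $\kappa\ge\rate>\gamma$. Since $\Q_tV_0\le e^{-\gamma t}V_0$, we would get $\Q_t|g|\to0$. But $\Q_t|g|\to h_F\,\mu_F(|\varphi|)>0$ on $P^\circ$.
\end{proof}

\subsection{Neutral hypersurfaces}
\begin{theorem}\label{T:sign}
Let Assumption \ref{A:sign} hold, in any dimension.
\begin{enumerate}
\item[(a)] If no hypersurface is neutral, then \eqref{main} holds at every point outside the transverse quadratic hypersurfaces, the sum being over the terminal faces.
\item[(b)] If some hypersurface is neutral, then for every $p\in P^\circ$ and every probability measure $\pi$,
\[
\liminf_{t\to\infty}\frac1{\sqrt t}\int_0^tW(q_s(p,\cdot),\pi)\,ds>0 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
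Part (a) follows from Proposition \ref{P:sign} and Theorem \ref{T:exp}.

For (b), call the integral $I(t)$. If $\pi$ is not invariant, then $\pi(Lf)\ne0$ for some smooth $f$. Since $\int_0^t\Q_sLf\,ds$ is bounded, $I(t)\ge ct-C$. So let $\pi$ be invariant and let $H_j$ be neutral. Take $G=G_{\delta_0/2}$ from Lemma \ref{L:gap}. By \eqref{Gdelta}, $LG$ and $\Gamma(G)$ are Lipschitz on $P$, and $0\le LG\le C\rho_j$. By Lemma \ref{L:gap}, $\pi(LG)=0$. Write
\[
G(X_t)=G(p)+M_t+A_t,\qquad A_t=\int_0^tLG(X_s)\,ds,\qquad \E A_t\le CI(t).
\]

\paragraph{Case I: $\pi(H_j)>0$.} Then $\pi(\Gamma(G))>0$. At large times with $I(t)\le\sqrt t$, we have $\E M_t^2\ge ct$. Also $\E M_t^4\le Ct^2$, so H\"older's inequality gives $\E|M_t|\ge c\sqrt t$. On the other hand, $G\ge0$ implies $\E|M_t|\le2G(p)+2\E A_t$. Hence $I(t)\ge c\sqrt t-C$.

\paragraph{Case II: $\pi(H_j)=0$.} Then $\{G>0\}$ is at positive distance from $\supp\pi$. So $m(t)=\Prob_p(G(X_t)>0)$ satisfies $\int_0^tm\le CI(t)$. By Lemma \ref{L:acc} and $LG\ge0$, we have $\E G(X_t)\ge c$ for large $t$. Since $u_j\rho_j$ is bounded, $L(G^2)\le C\mathbf 1_{\{G>0\}}$. The Cauchy--Schwarz inequality now yields
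\[
c\le m(t)\,\E G(X_t)^2\le Cm(t)\Big(1+\int_0^tm\Big).
\]
Integrating gives $(1+\int_0^tm)^2\ge ct$ for large $t$.
\end{proof}

The exponent in (b) is attained. For $L=((1-x^2)\partial_x)^2$ on $[-1,1]$ and $p=0$, we have $X_t=\tanh(\sqrt2B_t)$ with $B$ a Brownian motion. The distance from its law to $\frac12(\delta_{-1}+\delta_1)$ is $\E(1-|X_t|)\asymp t^{-1/2}$.

\section{Long time behavior in two dimensions}\label{S:2d}
In this section $n=2$, and no sign assumption is made.

\begin{definition}
An ergodic face $F$ is critical if $J_F\ne\emptyset$ and $\max_{j\in J_F}\lambda_j(\mu_F)=0$. A nonrepelling cycle is a component of the boundary made of quadratic edges $H_1,\dots,H_N$ in cyclic order, $N\ge2$, such that the corners $o_k$ between $H_k$ and $H_{k+1}$ satisfy
\[
\ell_k(o_k)=\beta_k>0,\qquad \ell_{k+1}(o_k)=-\alpha_k<0,\qquad \prod_k\alpha_k\ge\prod_k\beta_k .
\]
\end{definition}

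Apply Theorem \ref{T:inv} and Lemma \ref{L:gap} to the operator on an invariant edge. They give the following fact.
\begin{itemize}
\item[(E)] Each endpoint of an ergodic edge is either a Kimura point with positive inward drift or a quadratic point with positive exponent.
\end{itemize}
In particular, all ergodic edges and corners are persistent.

Critical faces and nonrepelling cycles can hold the process for a long time at only polynomial cost. The precise statement is proved in the Appendix.

\begin{lemma}\label{L:trap}
Suppose that there is a critical face or a nonrepelling cycle. Then there are an open set $\Omega\subset\widehat P$ with $\overline\Omega\ne P$, a nonempty open set $O\subset P^\circ$, a compact set $K$ meeting no ergodic face other than $P$, and a number $k_0$, such that
\[
\Prob_q\big(\tau>t\text{ and }X_s\in K\text{ for some }s\ge t\big)\ge c(1+t)^{-k_0},\qquad q\in O,\ t\ge0 .
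\]
Here $\tau$ is the exit time from $\Omega$.
\end{lemma}

\begin{theorem}\label{T:2d}
For an operator \eqref{form} in dimension two, the following are equivalent.
\begin{enumerate}
\item[(i)] There is no critical face and no nonrepelling cycle.
\item[(ii)] Assumption \ref{A:H} holds.
\item[(iii)] The exponential estimate \eqref{main} holds.
\item[(iv)] There are $p\in P^\circ$ and a probability measure $\pi$ with $W(q_t(p,\cdot),\pi)=O(t^{-k})$ for every $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{T:exp} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear.

\paragraph{Proof of (i)$\Rightarrow$(ii).} Let $E\ne P$ be ergodic and not a sink. It is persistent and not critical, so it has a positive exponent. Thus $\sum w_j\lambda_j(\mu_E)>0$ for all positive weights, with one exception. The exception is a corner of two quadratic edges with $\lambda_j=\beta>0$ and $\lambda_k=-\alpha<0$. Such a corner imposes
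\[
\log w_j-\log w_k>\log(\alpha/\beta).
\]
Draw an arrow $j\to k$ for each such corner. A system of strict difference inequalities is solvable if the right sides have negative sum along every simple directed cycle. Here such a cycle runs through all edges of a boundary component, and the sum is negative by (i). So suitable weights exist for all these faces $E$.

If $P$ is not ergodic, this is (ii). If $P$ is ergodic, no other face is a sink, by Lemma \ref{L:cut}. The same weights then show that $P$ is persistent. Hence $P$ is a sink, and (ii) holds.

\paragraph{Proof of (iv)$\Rightarrow$(i).} The limit $\pi$ is invariant. Put $\omega(t)=W(q_t(p,\cdot),\pi)$. Suppose that (i) fails, and take $\Omega,O,K$ from Lemma \ref{L:trap}.

Assume first that $\supp\pi\ne P$. Then $\supp\pi$ is a union of ergodic faces other than $P$, so $f=\dist(\cdot,\supp\pi)$ is positive on $K$. The continuous function $\int_0^1\Q_sf\,ds$ has a positive minimum on $K$. By the strong Markov property,
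\[
\Prob_p(X_s\in K\text{ for some }s\ge t)\le C\int_t^\infty\Q_sf(p)\,ds\le C\int_t^\infty\omega(s)\,ds .
\]
By Lemmas \ref{L:acc} and \ref{L:trap}, the left side is at least $c(1+t)^{-k_0}$. This contradicts (iv).

Assume now that $\supp\pi=P$. Fix $q\in O$ and a smooth function $\phi\ge0$, $\phi\not\equiv0$, with compact support in $P^\circ\setminus\overline\Omega$. Put
\[
\sigma_t=\E_{\,\cdot}\exp\Big(-\int_0^t\phi(X_s)\,ds\Big),\qquad m(t)=\pi(\sigma_t).
\]
Duhamel's formula reads $1-\sigma_t=\int_0^t\Q_{t-s}(\phi\sigma_s)\,ds$. Integrate it against $\pi$, and compare with its value at $p$. This gives
\[
m'(t)=-\pi(\phi\sigma_t),\qquad m(t)=\sigma_t(p)+\int_0^t\big(\Q_{t-s}(\phi\sigma_s)(p)-\pi(\phi\sigma_s)\big)\,ds .
\]
On $P^\circ$, the function $\sigma$ is a positive solution of $\partial_t\sigma=(L-\phi)\sigma$ and is nonincreasing in $t$. For compact $B\subset P^\circ$ and $t\ge2$, the parabolic Harnack inequality gives $\sup_B\sigma_{t-1}\le C\inf_B\sigma_t$. Since $\pi(\phi)>0$, interior gradient estimates then yield
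\[
\sigma_t(p)+\sigma_t(q)+\operatorname{Lip}(\phi\sigma_t)\le C|m'(t)| .
\]
This also holds for $t\le2$, where the left side is bounded and $|m'|\ge c$. Hence $m\le C|m'|+C\,\omega*|m'|$.

All moments of $\omega$ are finite. So for each integer $k\ge0$,
\[
\int_0^\infty(1+t)^km\,dt\le C_k\int_0^\infty(1+t)^k|m'|\,dt\le C_k\Big(1+k\int_0^\infty(1+t)^{k-1}m\,dt\Big),
\]
where the last term is absent for $k=0$. By induction all these integrals are finite. Therefore $\int_0^\infty(1+t)^k\sigma_t(q)\,dt<\infty$ for every $k$. But $\sigma_t(q)\ge\Prob_q(\tau>t)\ge c(1+t)^{-k_0}$, a contradiction.
\end{proof}

\section{Examples}\label{S:ex}
\subsection{The exact rate for topological insulators}
On the triangle $\{x,y\ge0,\ x+y\le1\}$, the operator studied in \cite{Bal,BCW} is
\begin{align*}
L={}&\gamma_{12}\big[xy\,\varphi_3\otimes\varphi_3:\nabla^2+(y-x)\varphi_3\cdot\nabla\big]
+\gamma_{23}\big[y\,\varphi_2\otimes\varphi_2:\nabla^2+(y-1)\varphi_2\cdot\nabla\big]\\
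&+\gamma_{13}\big[x\,\varphi_1\otimes\varphi_1:\nabla^2+(x-1)\varphi_1\cdot\nabla\big].
\end{align*}
Here $\gamma_{ij}>0$, $\varphi_1=(x-1,y)$, $\varphi_2=(x,y-1)$ and $\varphi_3=(1,-1)$. Let $\varrho=1-x-y$. The edge $H=\{\varrho=0\}$ is quadratic and tangent, and it is the only terminal face. On $H\cong[0,1]$ put
\[
B=\gamma_{13}(1-x)+\gamma_{23}x,\qquad A=\gamma_{12}+B,\qquad a=x(1-x)A,\qquad
\kappa_*=\min_{g\ne0}\frac{\int_0^1(ag'^2+Bg^2)\,dx}{\int_0^1g^2\,dx}.
\]
The minimizer $g_*$ of this Legendre-type problem is smooth and positive on $[0,1]$. Clearly $\min(\gamma_{13},\gamma_{23})\le\kappa_*\le\frac12(\gamma_{13}+\gamma_{23})$.

\begin{theorem}\label{T:TI}
For every $p\notin H$, $\ \lim_{t\to\infty}t^{-1}\log W(q_t(p,\cdot),\mu_H)=-\kappa_*$.
\end{theorem}
\begin{proof}
We have $W(q_t(p,\cdot),\mu_H)\ge c\,\Q_t\varrho(p)$. By Theorem \ref{T:rate}, it suffices to prove that $\gamma\ge\kappa_*$ and that $t^{-1}\log\Q_t\varrho(p)\to-\kappa_*$.

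On the edge, $L_H=a\partial_x^2+b\partial_x$ with $b=(1-2x)A-x(1-x)A'$ and $b'=-2A$. This operator is symmetric in $L^2(A^{-2}dx)$. Let $L_Hf=-\lambda f$ with $f$ nonconstant, and put $g=(x(1-x)/A)^{1/2}f'$. Differentiating the equation gives
\[
-(ag')'+\Big(A+\frac{b^2}{4a}\Big)g=\lambda g .
\]
Multiply by $g$ and integrate. The boundary terms vanish, so $\lambda\ge\kappa_*+\gamma_{12}$.

For the second claim, write $x=|\zeta_1|^2$ and $y=|\zeta_2|^2$ with $\zeta$ in the unit ball of $\mathbb C^2$. The vector fields
\[
Y_e=e-\langle\zeta,e\rangle\zeta,\qquad R_1=(\zeta_2,-\zeta_1),\qquad R_2=(i\zeta_2,i\zeta_1)
\]
generate automorphisms of the ball. On functions of $(x,y)$, direct differentiation gives
\[
4L=\gamma_{13}(Y_{e_1}^2+Y_{ie_1}^2)+\gamma_{23}(Y_{e_2}^2+Y_{ie_2}^2)+\gamma_{12}(R_1^2+R_2^2).
\]
So $X$ is the image of a stochastic flow $g_t$ of automorphisms. With $\eta_t=g_t^{-1}(0)$, \cite[Theorem 2.2.5]{Rud} states that
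\[
\varrho(g_t\zeta)=\Lambda_t(\zeta)\varrho(\zeta),\qquad \Lambda_t(\zeta)=\varrho(\eta_t)\,|1-\langle\zeta,\eta_t\rangle|^{-2}.
\]
For smooth $f$, the drift of $\Lambda_tf(X_t)$ is $\Lambda_t\,(\varrho^{-1}L(\varrho f))(X_t)$. By continuity this remains true for $|\zeta|=1$. On $H$ we have $\varrho^{-1}L(\varrho f)=(af')'-Bf$. Thus $e^{\kappa_*t}\Lambda_tg_*(X_t)$ is a martingale for $|\zeta|=1$, and $\E\Lambda_t\asymp e^{-\kappa_*t}$ uniformly on the sphere.

The function $\Lambda_t$ is subharmonic, so it is bounded by its Poisson integral. Hence $\E\Lambda_t\le Ce^{-\kappa_*t}$ in the ball. By \cite[Proposition 1.4.10]{Rud}, the mean of $\Lambda_t$ over the sphere is at most
\[
C\varrho(\eta_t)\log(2/\varrho(\eta_t))\le C_\eps\,\varrho(\eta_t)^{1-\eps}.
\]
Also $\Lambda_t\ge\varrho(\eta_t)/4$ everywhere. Jensen's inequality gives $\E\Lambda_t(\zeta)\ge c_\eps e^{-\kappa_*t/(1-\eps)}$ for every $\eps\in(0,1)$. Since $\Q_t\varrho=\varrho\,\E\Lambda_t$, the claim follows.
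\end{proof}

\subsection{Two counterexamples in dimension three}
Let $P=[-1,1]^2\times[0,1]$. Put $D_x=(1-x^2)\partial_x$, $D_y=(1-y^2)\partial_y$ and $\phi=2-x^2-y^2$, and define
\begin{align*}
L_1&=D_x^2+D_y^2+z(1-z)\partial_z^2+(3z-1)xD_x+(2-3z)yD_y,\\
L_2&=D_x^2+D_y^2+z(1-z)\partial_z^2+(2zx-y)D_x+(2zy+x)D_y+\phi(1-z)\partial_z .
\end{align*}
The four sides are quadratic. The top and bottom are of Kimura type.

\begin{proposition}\label{P:3d}
Let $p\in P^\circ$. For both operators, $q_t(p,\cdot)$ converges to a limit $\pi_p$. For $L_1$ the convergence is exponential, although Assumption \ref{A:H} fails. For $L_2$,
\[
W(q_t(p,\cdot),\pi_p)\le Ce^{-ct^{1/3}}\qquad\text{and}\qquad \lim_{t\to\infty}t^{-1}\log W(q_t(p,\cdot),\pi_p)=0 .
\]
\end{proposition}
\begin{proof}
For $L_1$, the corners $(1,1,0)$ and $(1,1,1)$ have exponents $(2,-4)$ and $(-4,2)$ for the sides $x=1$ and $y=1$. No weights work for both. The coordinate $z$ is absorbed at $0$ or $1$ after a time with exponential tail, and Theorem \ref{T:sign}(a) applies on both of these faces. Also $\E\prod_{j\in J}\rho_j(X_s)^{-\theta}\le Ce^{Cs}$. Conditioning at time $\eps t$ gives, for $t'\ge t$,
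\[
W(q_t(p,\cdot),q_{t'}(p,\cdot))\le Ce^{-c\eps t}+Ce^{C\eps t-c(1-\eps)t}.
\]
For small $\eps$ this proves exponential convergence.

\paragraph{Upper bound for $L_2$.} Put $A_t=\int_0^t(\phi+z)(X_s)\,ds$. The function $g=(1-z)e^{z/2}$ satisfies $L_2g\le-\frac12(\phi+z)g$. Hence $\E[(1-z_t)e^{A_t/2}]\le C$.

Let $a_1=-\frac12\log(1-x^2)$, $a_2=-\frac12\log(1-y^2)$, $U=a_1+a_2$ and $Y=xy(a_1-a_2)$. Then
\begin{gather*}
L_2U=\phi+2z(x^2+y^2),\qquad \Gamma(U)\le2,\qquad |Y|\le U,\\
L_2Y\le-2+C(1+U)\phi,\qquad \Gamma(Y)\le C(1+U^2\phi).
\end{gather*}
Denote the martingale parts by $M^U$ and $M^Y$. Let $\eps$ be small and $t$ large. Suppose that $A_t\le\eps t^{1/3}$ and $\sup_{s\le t}M_s^U\le t^{2/3}$. Then $U\le2t^{2/3}$ up to time $t$. It follows that $M_t^Y\ge t$, while $\langle M^Y\rangle_t\le Ct^{5/3}$. The exponential martingale inequality, applied to $M^U$ and to $M^Y$, gives $\Prob(A_t\le\eps t^{1/3})\le Ce^{-ct^{1/3}}$.

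So $\E(1-z_t)\le Ce^{-ct^{1/3}}$. The bound on the $z$-derivative in \eqref{smooth} gives $\Prob(z_{t+1}<1)\le C\,\E(1-z_t)$. On the top face all four edges are tangent, so \eqref{main} holds there with $\rho\equiv1$. Conditioning at time $t/2$ proves convergence and the upper bound. The limit is carried by $\{z=1\}$.

\paragraph{Lower bound for $L_2$.} We have $L_2((1-z)f)=(1-z)(\widetilde L-\phi)f$ with $\widetilde L=L_2-2z\partial_z$. Therefore
\[
\E_p(1-z_t)=(1-z(p))\,\widetilde\E_p\exp\Big(-\int_0^t\phi(X_s)\,ds\Big).
\]
Let $L'=\widetilde L+\eps(xD_x+yD_y)$ with $\eps>0$. By Girsanov's theorem, the law of its diffusion on $[0,t]$ has relative entropy at most $\eps^2t/2$ with respect to that of $\widetilde L$. Jensen's inequality gives
\begin{equation}\label{entropy}
\log\E_p(1-z_t)\ge-C-\frac{\eps^2t}2-\int_0^te^{sL'}\phi(p)\,ds .
\end{equation}

The invariant faces of $L'$ are $P$, the sides, the vertical edges and the bottom corners. The face $P$ is not ergodic, by \eqref{mean0} and $L'U>0$. The operator on each side has a bottom corner as a sink; for the side $x=1$ it is $(1,1,0)$. So the sides are not ergodic, by Lemma \ref{L:cut}. The vertical edges are not ergodic, by Theorem \ref{T:inv}. Hence every invariant measure of $L'$ is carried by $\{\phi=0\}$, and the integral in \eqref{entropy} is $o(t)$. Since $\eps$ is arbitrary and $W(q_t(p,\cdot),\pi_p)\ge c\,\E_p(1-z_t)$, the proof is complete.
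\end{proof}

\appendix
\section{Appendix}
\begin{proof}[Proof of Lemma \ref{L:trap}]
In each case we find $\Omega$, $K$ and a $C^2$ function $Z$ on $\overline\Omega\cap\widehat P$ with the following properties.
\begin{enumerate}
\item[(T1)] $LZ\ge0$ in $\Omega$, $Z\le0$ on the boundary of $\Omega$ in $\widehat P$, and $|Z|\le C(1+\sum_ju_j)^k$. Also $Z>0$ somewhere.
\item[(T2)] From each point of $\Omega\cap\{Z>0\}$, the process hits $K$ with probability at least $\frac14$.
\end{enumerate}
The processes $u_j(X_t)$ have bounded drift and diffusion coefficients. So (T1), optional stopping and the Cauchy--Schwarz inequality give, locally uniformly in $q\in\Omega$,
\[
Z(q)\le\E_q[Z_+(X_t);\tau>t]\le C(1+t)^k\,\Prob_q(\tau>t,\ Z(X_t)>0)^{1/2}.
\]
The lemma then follows from (T2) and the Markov property.

\paragraph{Case I: a critical face $F$ with exactly one zero exponent in $J_F$.} Let $\lambda_1(\mu_F)=0$, where $F\subset H_1$. Near $F$ we construct functions $U$ and $v\ge0$ and a number $\eps\in(0,\frac13)$. On $\Omega=\{\rho_1<\delta,\ v<1\}$ they will satisfy, with constants independent of the small number $\delta$,
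\begin{equation}\label{Uv}
\begin{gathered}
\tfrac12u_1\le U\le2u_1,\qquad |LU|\le C(\rho_1+v),\qquad \Gamma(U)\ge c,\\
|\Gamma(U,v)|\le Cv,\qquad Lv\le-cv+C\rho_1^{3\eps}.
\end{gathered}
\end{equation}

Suppose that $F$ is a corner of $H_1$ and $H_2$. Take $U=u_1$, so that $|LU|\le C(\rho_1+\rho_2)$. If $H_2$ is quadratic, then $\ell_2(F)<0$. Take $v=(M\rho_2)^\theta$ with $\theta$ small and $M$ large. If $H_2$ is of Kimura type, then $|L\rho_2|\le C(\rho_1+\rho_2)$ and $\Gamma(\rho_2)\ge c\rho_2$. Take $v=2(1-e^{-M\rho_2})$ with $M$ large. In both cases \eqref{Uv} holds.

Suppose that $F=H_1$. Since $\mu_F(\ell_1)=0$, we can solve $L_F\psi=-\ell_1$. If $F$ is a circle, the Fredholm alternative gives a smooth solution. If $F$ is an interval, write $L_F=m^{-1}\partial(am\partial)$. By (E) the speed density $m$ is integrable, and after normalization it is the density of $\mu_F$. Put
\[
\psi'=-\frac1{am}\int\ell_1m,
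\]
where the integral may start at either endpoint. Near a Kimura endpoint, $m$ is $x^{\beta-1}$ times a smooth positive function with $\beta>0$, so $\psi$ is smooth. Near a quadratic endpoint, in the variable $u_i$, we have $m\asymp e^{-\beta u_i}$ with $\beta>0$, so $\psi'$ and $\psi''$ are bounded.

Let $i$ run over the quadratic edges adjacent to $F$, and set
\[
U=u_1-\psi\circ r,\qquad v=\rho_1^{3\eps}\prod_i\rho_i^{-\theta},\qquad \eps\ll\theta\ll1 .
\]
By \eqref{freeze} and \eqref{gamma}, we have $|LU|\le C\rho_1$, $\Gamma(U)\ge c$ and $|\Gamma(U,v)|\le Cv$. By (E), $Lv\le-cv$ near the quadratic endpoints. Elsewhere $|Lv|\le Cv\le C\rho_1^{3\eps}$. On $\{v<1\}$ we have $\sum_iu_i\le3\eps u_1/\theta$, so $|\psi\circ r|\le u_1/2$ on $\Omega$. This proves \eqref{Uv}.

Now put $\zeta=e^{-\eps U}$, so that $\rho_1^{2\eps}\le\zeta\le\delta^{\eps/2}$ on $\Omega$. As $\delta\to0$, \eqref{Uv} gives
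\[
L\zeta\ge c\zeta-Cv\zeta,\qquad L(Uv)\le-cUv+o(\zeta),\qquad |LU|\le Cv+o(\zeta),\qquad Lv\le-cv+o(\zeta).
\]
Since $U$ is large and $\zeta$ is small, it follows that
\begin{equation}\label{three}
L(U-2Uv+\zeta)\ge0,\qquad L(U+Uv-\zeta)\le-c\zeta,\qquad L(v-\zeta)\le0 .
\end{equation}
The function $Z=U-2Uv+\zeta-1-2\log(1/\delta)$ satisfies (T1), and $v<\frac12$ wherever $Z>0$.

Apply the supermartingale convergence theorem to the second inequality in \eqref{three}. Almost surely, $U(X_t)$ is bounded on $[0,\tau)$ and $\int_0^\tau\zeta(X_t)\,dt<\infty$. Hence $\tau<\infty$. By the third inequality, the exit occurs through $\{v=1\}$ with probability at most $v(q)+\delta^{\eps/2}$. So (T2) holds with $K=\{\rho_1=\delta,\ v\le1\}$.

The set $K$ contains no corner. If $F$ is a corner, the only edge that $K$ meets is $H_2$, which is not ergodic by (E). If $F$ is an edge, the only edges that $K$ meets are adjacent Kimura edges, which are not invariant by (E).

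\medskip
In the two remaining cases we find a function $Z_0$, of polynomial growth in the $u_j$, such that
\begin{equation}\label{Z0}
LZ_0\ge-C,\qquad \Gamma(Z_0)\ge cZ_0\qquad\text{on }\Omega=\{Z_0>R\}
\end{equation}
for a large constant $R$. Then $Z=(Z_0-R)^k$ satisfies (T1) for large $k$, because
\[
LZ=k(Z_0-R)^{k-2}\big((Z_0-R)LZ_0+(k-1)\Gamma(Z_0)\big).
\]

\paragraph{Case II: a corner of quadratic edges $H_1,H_2$ at which $\ell_1=\ell_2=0$.} Work in a small neighborhood $\mathcal N$ of the corner, where $|Lu_1|+|Lu_2|\le C(\rho_1+\rho_2)$. Take $Z_0=(2u_1-u_2)(2u_2-u_1)$. On $\{Z_0>R\}$ we have $u_1\asymp u_2$, so $LZ_0$ is bounded. The quadratic form $Z_0$ is nondegenerate, so $\Gamma(Z_0)\ge c(u_1^2+u_2^2)$. This gives \eqref{Z0}.

In $\mathcal N$ we also have $L(u_1-\sqrt{\rho_1}-\sqrt{\rho_2})\le-c\sqrt{\rho_1}$. As in Case I, the process leaves $\mathcal N$ almost surely. Let $K$ be the boundary of $\mathcal N$ in $P$. It contains no corner and meets only the edges $H_1,H_2$, which are not ergodic by (E).

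\paragraph{Case III: a nonrepelling cycle.} Since $\prod\alpha_k\ge\prod\beta_k$, there are $w_k>0$ with $w_{k+1}\alpha_k\ge w_k\beta_k$ for all $k$. Put $U=\sum_kw_ku_k$. Then $LU\ge0$ at every corner $o_k$.

On $H_k$ use a coordinate $s\in\R$ that equals $-u_{k-1}$ near $o_{k-1}$ and $u_{k+1}$ near $o_k$. Then $L_{H_k}=a\partial_s^2+b\partial_s$, where $a$ and $b$ have positive limits at both ends. Moreover $LU\ge-C_0e^{-|s|}$ on $H_k$. With $B'=b/a$ and $\eta>0$ small, define $\psi$ by
\[
\psi'(s)=e^{-B(s)}\int_{-\infty}^s\frac{C_0\,e^{B(s')}}{a(s')\cosh(\eta s')}\,ds' .
\]
Then $LU+L_{H_k}\psi\ge0$ on $H_k$, and $\psi',\psi''=O(e^{-\eta|s|})$. Let $\psi_k$ be $\psi\circ r$ multiplied by a cutoff equal to $1$ near $H_k$. Then $|\psi_k|_2\le C$, and \eqref{freeze} gives $LU+L\psi_k\ge-C\rho_k$ on $\widehat P$.

Take $Z_0=U^2+2\sum_kw_ku_k\psi_k=U^2+O(U)$. Since $u_k\rho_k$ is bounded,
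\[
LZ_0=2\sum_kw_ku_k(LU+L\psi_k)+O(1)\ge-C .
\]
At a given point let $u_j$ be the largest of $u_1,\dots,u_N$, and let $D=\rho_j\partial_{\rho_j}$ in a chart. As $U\to\infty$, we have $Du_k=-\delta_{jk}+o(1)$ and $D\psi_k=o(1)$. Hence $DZ_0=-2w_jU+o(U)$, and \eqref{gamma} gives \eqref{Z0}.

Choose small open neighborhoods $\mathcal N_k$ of the corners $o_k$ on which $Lu_k\le-c$. Since $u_k\ge0$, the process leaves each of them almost surely. So (T2) holds for
\[
K=\Big(\overline\Omega\setminus\bigcup_k\mathcal N_k\Big)\cup\bigcup_k\partial\mathcal N_k .
\]
For large $R$, this set contains no corner and meets only edges of the cycle. These edges are not ergodic by (E).
\end{proof}

\end{document}
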